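\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\q{\mathfrak{q}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{citethm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[On the Pierce--Birkhoff problem]{On the Pierce--Birkhoff problem: \\ exact degrees in the plane \\ and cones in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the degree problem for Pierce--Birkhoff representations in two
variables. A continuous function on the plane which is given by polynomials
of degree at most $d$ on an arbitrary semialgebraic partition is a maximum of
minima of polynomials of degree at most $d$ if $d$ is odd, and at most $d+1$ if
$d$ is even. These bounds are sharp, and the coefficients can be taken from
any subfield of $\RR$ over which the pieces are defined. We also prove the
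Pierce--Birkhoff conjecture in three variables, with the same bounds, for all
partitions into semialgebraic cones.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Pierce--Birkhoff problem} asks whether a continuous piecewise
polynomial function $f$ on $\RR^n$ can be written as
\begin{equation}\label{mm}
f=\max_i \min_j h_{ij}
\end{equation}
with finitely many polynomials $h_{ij}$. It goes back to \cite{bp} and
\cite{hi}. The \textit{degree problem} asks how large the degrees of the
$h_{ij}$ have to be when the pieces of $f$ have degree at most $d$.

For $n=2$, the existence of (\ref{mm}) was proved by L. Mah\'e in \cite{ma1},
and over ordered fields by C. N. Delzell in \cite{de}. For large $n$ there is
a piecewise quadratic counterexample, due to Z. Lai, L.-H. Lim and J. Ren
\cite{llr}. For $n=3$, Mah\'e \cite{ma2} obtained (\ref{mm}) outside
arbitrarily small neighborhoods of finitely many points; see \cite{lss} for
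further partial results. As for degrees, affine functions suffice when $d=1$,
see S. Ovchinnikov \cite{ov}. If the partition is cut out by hyperplanes, then
degree $2d+1$ suffices in every dimension, by a theorem of Lai and Lim
\cite{ll}. Here we find the exact bound for all partitions of the plane, curved
or not. This in turn solves the problem at the vertex of any conical
partition of three-space, a point which the theorem of \cite{ma2} may have to omit.

We fix some notation. Let $R$ be a real closed field and $K$ a subfield which
meets every open interval of $R$. The main examples are $K=R$, and $R=\RR$
with $K$ arbitrary, for instance $K=\QQ$. Let $V$ be a $K$-vector space of
polynomials. A function $f$ on a semialgebraic subset of $R^n$ is
\textit{piecewise in $V$} if it is continuous and semialgebraic, and there are
$g_1,\ldots,g_r\in V$, the \textit{pieces}, such that
$f(x)\in\{g_1(x),\ldots,g_r(x)\}$ for all $x$. It is a \textit{max-min of $V$}
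if (\ref{mm}) holds with all $h_{ij}\in V$. A \textit{cone} is a set which is
stable under multiplication by positive scalars; it need not be convex. For
$d\ge1$ put
\[
d^*=\begin{cases} d & \text{if $d$ is odd,}\\ d+1 & \text{if $d$ is even.}\end{cases}
\]

We prove the following.

\begin{citethm}
Let $d\ge 1$.
\begin{enumerate}
\item Every function on $R^2$ which is piecewise in $K[u,v]_{\le d}$ is a
max-min of $K[u,v]_{\le d^*}$. On every bounded set it is a max-min of
$K[u,v]_{\le d}$.
\item Let $f\colon R^3\to R$ be continuous, and suppose that $R^3$ is covered
by finitely many semialgebraic cones, on each of which $f$ agrees with an
element of $K[u,v,w]_{\le d}$. Then $f$ is a max-min of $K[u,v,w]_{\le d^*}$.
\item In \textup{(1)} and \textup{(2)}, $d^*$ cannot be replaced by a smaller
number.
\item If $K=R$, the number of polynomials of degree at most $d^*$ needed in
\textup{(1)} is bounded in terms of $d$ and the number of pieces.
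\end{enumerate}
\end{citethm}

These assertions are contained in Theorems \ref{plane}, \ref{cones} and
\ref{number}. They rest on one result about ternary forms, Theorem \ref{main}.
No assumption is made on the degrees or the singularities of the curves and
surfaces which separate the pieces. We do not settle the Pierce--Birkhoff
conjecture for arbitrary partitions of $\RR^3$.

The reduction to pairs of points of the real spectrum is due to J. Madden
\cite{mad}, and the use of Thom's Lemma in this problem to Mah\'e \cite{ma1}.
To keep the degree fixed we replace Madden's separating ideal by a subspace of
$K[u,v]_{\le d}$, and we use a form of Thom's Lemma in which small derivatives
are allowed to change sign. To keep the coefficients in $K$ we use a property
of Hilbert functions of finite subschemes of the plane.

\section{Piecewise forms and ultrafilters}

\subsection*{Definition}
Let $X\subseteq R^n$ be semialgebraic. An \textit{ultrafilter on $X$} will mean
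an ultrafilter $\alpha$ in the Boolean algebra of semialgebraic subsets of $X$.
An inequality holds \textit{at $\alpha$} if it holds on some member of
$\alpha$. We call $\alpha$ \textit{bounded} if it has a bounded member. For a
semialgebraic map $\phi$ on $X$, the sets $S$ with $\phi^{-1}(S)\in\alpha$ form
an ultrafilter $\phi(\alpha)$, which contains $\phi(A)$ for all $A\in\alpha$.

\medskip

We will use three standard facts; see \cite[Chapter 7]{bcr} for background on
the first two.
\begin{enumerate}
\item[(U1)] If one member is chosen from every ultrafilter on $X$, then
finitely many of the chosen sets cover $X$.
\item[(U2)] An ultrafilter on the line $R$ is determined by the signs which the
functions $t-c$, $c\in R$, have at it.
\item[(U3)] A sum of max-mins of $V$ is a max-min of $V$, since addition
distributes over $\max$ and $\min$.
\end{enumerate}
Throughout, ``connected'' means semialgebraic and semialgebraically connected.

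Write $H_d$ for the space of forms of degree $d$ in three variables over $K$.
For $\ell_1,\ldots,\ell_s\in H_1$, where $s=0$ is allowed, let
\[
C=\{x\in R^3\setminus\{0\}\mid \ell_1(x)>0,\ldots,\ell_s(x)>0\},
\qquad
\Sigma=\{x\in C\mid \Vert x\Vert=1\}.
\]
For $A\subseteq\Sigma$ put $\hat A=\{\lambda x\mid x\in A,\ \lambda>0\}$.
If $F$ is piecewise in $H_d$ on $C$, then $F(\lambda x)=\lambda^dF(x)$ for
$\lambda>0$, because $F(\lambda x)/\lambda^d$ is a continuous semialgebraic
function of $\lambda$ with finitely many values.

\begin{lemma}\label{pairs}
Let $F$ be a function on $C$ and $V$ a space of polynomials. Suppose that for
all ultrafilters $\alpha,\beta$ on $\Sigma$ there are $A\in\alpha$, $B\in\beta$
and $h\in V$ such that
\begin{equation}\label{sep}
h\ge F \text{ on } \hat A,\qquad h\le F \text{ on } \hat B.
\end{equation}
Then $F$ is a max-min of $V$.
\end{lemma}

\begin{proof}
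Fix $\alpha$ and let $\beta$ vary. By (U1) there are finitely many triples
$(A_j,B_j,h_j)$ as in (\ref{sep}) such that the $B_j$ cover $\Sigma$. Then
$\min_j h_j\le F$ on $C$, with equality on $\hat A$ for
$A=\bigcap_jA_j\in\alpha$. By (U1) again, finitely many of these sets $A$ cover
$\Sigma$. The maximum of the corresponding minima is $F$.
\end{proof}

Here is the central result.

\begin{thm}\label{main}
Let $d\ge1$ and let $F$ be piecewise in $H_d$ on $C$. Then $F$ is a max-min of
$H_d$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d$ is odd,
\item[(b)] $\ell_1,\ldots,\ell_s$ span $H_1$,
\item[(c)] $d$ is even, $s=0$ and $F(-x)=F(x)$ for all $x$.
\end{enumerate}
In all other cases $F$ is a max-min of $H_{d-1}+H_d+H_{d+1}$.
\end{thm}

\begin{remark}
For even $d$, every max-min of $H_d$ is an even function. So (a) and (c)
describe completely the lattice of functions on $R^3$ generated by $H_d$.
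\end{remark}

Section \ref{proof} contains the proof of Theorem \ref{main}. The consequences
in two and three variables are drawn in Section \ref{appl}, and the number of
polynomials is treated in Section \ref{count}.

\section{The proof of Theorem \ref{main}}
\label{proof}

We begin with two algebraic lemmas. The first belongs to the classical theory
of Hilbert functions of points in the plane, see \cite{da}. We include a proof.

\begin{lemma}\label{half}
Let $\q$ be a proper ideal of $S=K[u,v]$ which contains two polynomials of
degree at most $d$ with coprime leading forms. Then $S/\q$ has finite
dimension, and the image of $S_{\le d}$ in it has dimension greater than
$\frac12\dim S/\q$.
\end{lemma}

\begin{proof}
Let $S_j$ denote the binary forms of degree $j$. We claim that a subspace
$W\subseteq S_j$ of dimension $e>0$ satisfies $\dim S_1W\ge e+1$, with equality
only if $W=GS_{e-1}$ for a form $G$. The kernel of the map
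$W^2\to S_{j+1}$, $(a,b)\mapsto ua-vb$, is isomorphic to
\[
W'=\{h\in S_{j-1}\mid uh,\ vh\in W\}.
\]
So $\dim S_1W=2e-e'$, where $e'=\dim W'$. If $e'=0$ the claim is clear.
Otherwise $S_1W'\subseteq W$ gives $e\ge e'+1$ by induction on $j$, hence
$\dim S_1W\ge e+1$. In case of equality we have $e=e'+1$ and $W=S_1W'$. By
induction $W'=GS_{e'-1}$, and so $W=GS_{e-1}$.

Let $J$ be the graded ideal of leading forms of elements of $\q$, and put
$a_j=\dim S_j/J_j$. Then $\dim S/\q=\sum_j a_j$, and the image of $S_{\le d}$
has dimension $\sum_{j\le d}a_j$. If $J_j=0$ then $a_j=j+1$. If $J_j\ne0$ then
$a_{j+1}\le a_j$ by the claim. Writing $b=a_d\le d$, we get
$a_j\ge\min(j+1,b)$ for $j\le d$. For $j\ge d$ the elements of $J_j$ have no
common factor, so the claim gives $a_{j+1}\le a_j-1$ as long as $a_j>0$. Since
$a_0=1$, it follows that
\[
\sum_{j>d}a_j\ \le\ \frac{b(b-1)}2\ <\ \max\Bigl(1,\frac{b(b+1)}2\Bigr)\ \le\ \sum_{j\le d}a_j .
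\qedhere
\]
\end{proof}

\begin{lemma}\label{tangent}
Let $p\in R^2$ and $I=\{h\in K[u,v]_{\le d}\mid h(p)=0\}$. Suppose that
$I\ne0$ and that the gradients $\nabla h(p)$, $h\in I$, do not span $R^2$. Then
there is $k\in I$ which divides every element of $I$, and $\nabla k(p)\ne0$.
\end{lemma}

\begin{proof}
Let $k\in K[u,v]$ be the greatest common divisor of $I$. It is enough to show
that $k(p)=0$. Indeed, then $k\in I$, and a nonzero partial derivative of $k$
is not divisible by $k$, so it does not vanish at $p$.

Suppose $k(p)\ne0$. If $h$ is a nonzero element of $I$ of least degree, then
$h/k\in I$, so $k$ is constant. As $K$ is infinite, $I$ contains two coprime
polynomials. The projective curves which they define have finitely many common
points over the algebraic closure of $K$, and $p$ is one of them. Choose a line
over $K$ which misses these points, and make it the line at infinity. This
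change of chart identifies the two spaces of polynomials of degree at most $d$,
up to a common factor which is regular and nonzero at $p$. So it preserves the
hypothesis on the gradients, and now $I$ contains two polynomials with coprime
leading forms.

The coordinates of $p$ generate a finite extension $L$ of $K$. Put $m=[L:K]$.
The gradients $\nabla h(p)$, $h\in I$, lie in $L^2$, so they are orthogonal to
some nonzero $\tau\in L^2$. Consider the $K$-algebra homomorphism
\[
\theta\colon K[u,v]\to L[\epsilon]/(\epsilon^2),\qquad
\theta(h)=h(p)+\epsilon\,\nabla h(p)\cdot\tau .
\]
The minimal polynomials of the two coordinates of $p$, written in $u$ and in
$v$ respectively, vanish at $p$ and have independent gradients there. Hence the
image of $\theta$ contains a nonzero multiple of $\epsilon$. It also maps onto
$L$, so $\theta$ is surjective and $\q=\ker\theta$ has codimension $2m$. On the
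other hand $I\subseteq\q$, and $I$ has codimension at most $m$ in
$K[u,v]_{\le d}$. This contradicts Lemma \ref{half}.
\end{proof}

Our next goal is the following affine statement.

\begin{lemma}\label{local}
Let $d\ge1$ and $V=K[u,v]_{\le d}$. Let $P\subseteq R^2$ be defined by finitely
many strict affine inequalities over $K$, and let $f$ be piecewise in $V$ on
$P$. For all bounded ultrafilters $\alpha,\beta$ on $P$ there is $h\in V$ with
$h\ge f$ at $\alpha$ and $h\le f$ at $\beta$.
\end{lemma}

Assume that this fails for some $f,\alpha,\beta$; the assumption is in force in
Lemmas \ref{negl}--\ref{limit}. After subtracting a piece from $f$ and from all
pieces, we have $f=0$ at $\beta$ and $f=g$ at $\alpha$, where $0$ and $g$ are
among the pieces $g_1,\ldots,g_r$. Thus
\begin{equation}\label{no}
\text{no $h\in V$ satisfies both $h\ge g$ at $\alpha$ and $h\le0$ at $\beta$.}
\end{equation}
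Taking $h=0$ and $h=g$, we see that $g>0$ at $\alpha$ and at $\beta$. Define
\[
N=\{h\in V\mid \text{for every positive $\varepsilon\in K$, }
|h|<\varepsilon g \text{ at }\alpha\}.
\]
This is a $K$-subspace of $V$ with $g\notin N$. Since $K$ is dense, we may as
well let $\varepsilon$ range over the positive elements of $R$. Since $g$ is
bounded at $\alpha$, we have $1\notin N$. Let
\[
D=\{g_j-g_i\mid g_i\in N,\ g_j\notin N\}.
\]
This is a finite subset of $V\setminus N$.

\begin{lemma}\label{negl}
The following hold.
\begin{enumerate}
\item If $h\in V\setminus N$, there are $\delta>0$ and a sign $\sigma$ such
that $\sigma h\ge\delta g$ both at $\alpha$ and at $\beta$.
\item If $h\in N$ and $\varepsilon>0$, then $|h|<\varepsilon g$ both at
$\alpha$ and at $\beta$.
\item A connected subset of $P$ which meets $\{f=g\}$ and $\{f=0\}$ contains a
zero of some element of $D$.
\end{enumerate}
\end{lemma}

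\begin{proof}
(1) We have $\sigma h\ge2\delta g$ at $\alpha$ for some sign $\sigma$ and some
positive $\delta\in K$. Then $\delta^{-1}\sigma h-g\ge g$ at $\alpha$. By
(\ref{no}) this polynomial is positive at $\beta$.

(2) We may take $\varepsilon\in K$. The polynomials $\varepsilon g\pm h$ are
not in $N$ and are positive at $\alpha$. By (1) they are positive at $\beta$.

(3) The sets $\bigcup_{g_i\in N}\{f=g_i\}$ and $\bigcup_{g_j\notin N}\{f=g_j\}$
are closed in $P$ and cover $P$. The connected set meets both, so it meets
their intersection.
\end{proof}

In particular, every $h\in V$ which is $\ge0$ at $\alpha$ and $\le0$ at $\beta$
lies in $N$. The proof of the next lemma is the variant of Thom's Lemma
mentioned in the introduction.

\begin{lemma}\label{thom}
For every nonzero linear form $t$ over $K$ we have $t(\alpha)\ne t(\beta)$.
\end{lemma}

\begin{proof}
Suppose $t(\alpha)=t(\beta)$. Extend $t$ to linear coordinates $(t,y)$ over
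$K$, and let $E\subseteq V$ be the finite set of all $\partial_y^jh$ with
$h\in D$, $j\ge0$. Choose $M>0$ with $|y|\le M$ at $\alpha$ and at $\beta$.
Choose $\delta>0$ and signs $\sigma_h$ as in Lemma \ref{negl}(1) for all
$h\in E\setminus N$. Finally choose $\varepsilon>0$ with
$(1+2M)^d\varepsilon<\delta$. There are $A\in\alpha$ and $B\in\beta$ such that
$f=g$ on $A$, $f=0$ on $B$, and on $A\cup B$ we have $g>0$, $|y|\le M$ and
\[
\sigma_hh\ge\delta g\quad(h\in E\setminus N),\qquad
|h|\le\varepsilon g\quad(h\in E\cap N).
\]
The sets $t(A)$ and $t(B)$ belong to the same ultrafilter, so there are
$a\in A$ and $b\in B$ with $t(a)=t(b)$. The segment $T$ from $a$ to $b$ lies in
$P$. On it $t$ is constant and $y$ varies by at most $2M$. Put
$\gamma=\max(g(a),g(b))$.

We show by induction on $j\le d$ that every $h\in E$ of degree at most $j$ in
$y$ has the following properties:
\begin{enumerate}
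\item[(i)] if $h\in N$, then $|h|\le(1+2M)^j\varepsilon\gamma$ on $T$;
\item[(ii)] if $h\notin N$, then $h$ has no zero on $T$.
\end{enumerate}
Whenever $h$ is monotone on $T$, both follow from the inequalities at $a$ and
$b$. This covers the case $j=0$. It also covers the case $j>0$,
$\partial_yh\notin N$, by (ii) for $\partial_yh$. In the remaining case
$\partial_yh\in N$, and by (i) for $\partial_y h$ any two values of $h$ on $T$
differ by at most
\[
2M(1+2M)^{j-1}\varepsilon\gamma .
\]
If $h\in N$, then $|h(a)|\le\varepsilon\gamma$ and (i) follows. If $h\notin N$,
then $|h|\ge\delta\gamma$ at an endpoint where $g=\gamma$, and (ii) follows
from the choice of $\varepsilon$.

Thus no element of $D$ vanishes on $T$, contrary to Lemma \ref{negl}(3).
\end{proof}

\begin{lemma}\label{limit}
There is $p\in P$ such that every open disc centered at $p$, intersected with
$P$, belongs to $\alpha$ and to $\beta$. For no linear form $t$ over $K$ is
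$t-t(p)$ positive both at $\alpha$ and at $\beta$.
\end{lemma}

\begin{proof}
Let $t$ be $u$ or $v$. By Lemma \ref{thom} and (U2), after replacing $t$ by
$-t$ if necessary, there is $c\in R$ with $t\ge c$ at $\alpha$ and $t\le c$ at
$\beta$. Let $\varepsilon>0$. If $t\ge c+\varepsilon$ at $\alpha$, choose
distinct $c_1,c_2\in K$ in the interval $(c,c+\varepsilon)$. Both $t-c_1$ and
$t-c_2$ are positive at $\alpha$ and negative at $\beta$, so they lie in $N$.
This contradicts $1\notin N$. The inequality $t\le c-\varepsilon$ at $\beta$ is
excluded in the same way. Hence $|t-c|<\varepsilon$ at both ultrafilters. This
gives a point $p\in R^2$ with the stated property of the discs.

Now let $t$ be any linear form over $K$, and suppose that $t>t(p)$ at $\alpha$
and at $\beta$. Then $t\ne0$, and at both ultrafilters $t-c$ is positive for
$c\le t(p)$ and negative for $c>t(p)$. By (U2) this contradicts Lemma
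\ref{thom}.

Finally, let $\ell>0$ be one of the inequalities defining $P$. Clearly
$\ell(p)\ge0$, and the previous paragraph, applied to the linear part of
$\ell$, excludes $\ell(p)=0$. So $p\in P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
We derive a contradiction from the assumption made above. Take $p$ from Lemma
\ref{limit} and let $I=\{h\in V\mid h(p)=0\}$. Every disc around $p$ meets
$\{f=g\}$ and $\{f=0\}$. By Lemma \ref{negl}(3), some element of $D$ vanishes
at $p$. Therefore
\begin{equation}\label{IN}
I\not\subseteq N .
\end{equation}
For $x\in P$ write $\xi=(\xi_1,\xi_2)=x-p$ and $\rho=\Vert\xi\Vert$. By
(\ref{IN}), $\rho>0$ at $\alpha$.

Suppose first that $h_1,h_2\in I$ have independent gradients at $p$. Then for
one of the polynomials $h=\pm h_1,\pm h_2$, the linear form
$\lambda(\xi)=\nabla h(p)\cdot\xi$ satisfies $\lambda(\xi)\ge\eta\rho$ at
$\alpha$, with some $\eta>0$. Choose a linear form $t_0$ over $K$ with
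$\Vert t_0-\lambda\Vert<\eta/8$, and $\kappa\in K$ with
$\eta/3<\kappa<\eta/2$. The four forms
\[
t_0(\xi)\pm\kappa\xi_1,\qquad t_0(\xi)\pm\kappa\xi_2
\]
are positive at $\alpha$. By Lemma \ref{limit} they are $\le0$ at $\beta$. So
$t_0(\xi)\le-\kappa\rho/2$, and hence $\lambda(\xi)\le-\eta\rho/24$, at
$\beta$. Near $p$ the difference $h-\lambda(\xi)$ is bounded by a constant
times $\rho^2$. It follows that $h\ge\eta\rho/2$ at $\alpha$ and $h\le0$ at
$\beta$. Thus $h\in N$, and so $\rho<\varepsilon g$ at $\alpha$ for every
$\varepsilon>0$. Every element of $I$ is bounded near $p$ by a constant times
$\rho$. We get $I\subseteq N$, contrary to (\ref{IN}).

So the gradients of the elements of $I$ do not span $R^2$. Let $k$ be the
polynomial given by Lemma \ref{tangent}. Dividing repeatedly, we can write
every nonzero $h\in V$ as
\[
h=k^jh_0,\qquad j\ge0,\quad h_0\in V,\quad h_0(p)\ne0 .
\]
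If $k$ were in $N$, then all of $I$ would be, because polynomials are bounded
at $\alpha$. So $k\notin N$, and by Lemma \ref{negl}(1) we may assume that
$k>0$ at $\alpha$ and at $\beta$. Since $\nabla k(p)\ne0$, the semialgebraic
inverse function theorem \cite[Section 2.9]{bcr} gives arbitrarily small
neighborhoods $\Omega\subseteq P$ of $p$ for which $\Omega\cap\{k>0\}$ is
connected. Take $\Omega$ so small that none of the factors $h_0$ with $h\in D$
vanishes on it. Then $\Omega\cap\{k>0\}$ belongs to $\alpha$ and to $\beta$,
and it contains no zero of an element of $D$. This contradicts Lemma
\ref{negl}(3).
\end{proof}

It remains to pass from affine charts to the cone $C$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha,\beta$ be ultrafilters on $\Sigma$. We verify (\ref{sep}).

Suppose first that some $w\in H_1$ satisfies $w\ge\eta$ at $\alpha$ and at
$\beta$, where $\eta>0$. Extend $w$ to a basis $u,v,w$ of $H_1$. The set
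$P=C\cap\{w=1\}$ is defined in the $(u,v)$-plane by strict affine inequalities
over $K$, and $x\mapsto x/w(x)$ carries $\alpha,\beta$ to bounded ultrafilters
on $P$. Apply Lemma \ref{local} to $F|_P$ and homogenize the resulting
polynomial to degree $d$. This gives (\ref{sep}) with $h\in H_d$. In case (b)
we can always take $w=\ell_1+\dots+\ell_s$, so this case is finished.

In general there are coordinate functions $w_1,w_2$, taken with suitable signs,
such that $w_1\ge\frac12$ at $\alpha$ and $w_2\ge\frac12$ at $\beta$. One of
$w_1$, $w_2$, $w_1+w_2$ has absolute value at least $\frac14$ at both
ultrafilters. By the first paragraph we are left with a form $w\in H_1$ such
that
\[
A=\{x\in\Sigma\mid w(x)\ge\tfrac14\}\in\alpha,\qquad
B=\{x\in\Sigma\mid w(x)\le-\tfrac14\}\in\beta .
\]
There is a positive $c\in K$ with $|F|\le c|w|^d$ on $\hat A\cup\hat B$. If $d$
is odd, then $h=cw^d$ satisfies (\ref{sep}). If $d$ is even, then
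$h=c(w^{d-1}+w^{d+1})$ does. In case (c) we can instead apply the first
paragraph to $\alpha$ and the image of $\beta$ under $x\mapsto-x$. As $F$ and
the resulting $h\in H_d$ are even, (\ref{sep}) follows for $\alpha,\beta$.

Lemma \ref{pairs} now gives all assertions.
\end{proof}

\section{Representations in two and three variables}
\label{appl}

By a \textit{polygon} we mean a subset of $R^2$ with nonempty interior which is
defined by finitely many affine inequalities $\ell_i\ge0$ over $K$. It may be
unbounded, or the whole plane.

\begin{thm}\label{plane}
Let $d\ge1$, and let $f$ be piecewise in $K[u,v]_{\le d}$ on a polygon $P$.
Then $f$ is a max-min of $K[u,v]_{\le d^*}$. If $P$ contains no line, then $f$
is a max-min of $K[u,v]_{\le d}$. For $P=R^2$ the bound $d^*$ is best possible.
\end{thm}

\begin{proof}
Let $C$ be the cone on which $w$ and the homogenized $\ell_i$ are positive,
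where constant $\ell_i$ are omitted. For every $e\ge d$ the function
\[
F(u,v,w)=w^ef(u/w,v/w)
\]
is piecewise in $H_e$ on $C$. Apply Theorem \ref{main}(a) with $e=d^*$ and put
$w=1$. This represents $f$ on the interior of $P$, and by continuity on $P$. If
$P$ contains no line, the forms defining $C$ span $H_1$, and we can apply
Theorem \ref{main}(b) with $e=d$.

For the last claim take $f=\max(u,0)^d$. It grows too fast to be a max-min of
polynomials of degree less than $d$. Let $d$ be even. For a polynomial $h$ of
degree at most $d$, the quotient $h(u,0)/u^d$ has the same finite limit for
$u\to+\infty$ and for $u\to-\infty$. Maxima and minima preserve this property.
For $f$ the two limits are $1$ and $0$.
\end{proof}

\begin{thm}\label{cones}
Let $d\ge1$ and let $f\colon R^3\to R$ be continuous. Suppose that $R^3$ is the
union of semialgebraic cones $C_1,\ldots,C_r$, and that $f=g_i$ on $C_i$ with
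$g_i\in K[u,v,w]_{\le d}$. Then $f$ is a max-min of $K[u,v,w]_{\le d^*}$. The
bound $d^*$ is best possible.
\end{thm}

\begin{proof}
For each $x$ the function $\lambda\mapsto f(\lambda x)$ is a polynomial on
$\lambda>0$, say
\[
f(\lambda x)=\sum_{j=0}^d\lambda^jF_j(x).
\]
On $C_i$ the function $F_j$ is the homogeneous part of degree $j$ of $g_i$. By
interpolation, $F_j(x)$ is a fixed rational linear combination of
$f(x),f(2x),\ldots,f((d+1)x)$, so it is continuous. Hence $F_j$ is piecewise in
$H_j$, and $F_0$ is a constant in $K$.

For $j\ge1$ apply Theorem \ref{main} with $s=0$. If $j$ is odd, $F_j$ is a
max-min of $H_j$. If $j$ is even, it is a max-min of $H_{j-1}+H_j+H_{j+1}$, and
$j+1\le d^*$. The representations extend to the origin by continuity. Now
$f=\sum_jF_j$ and (U3) give the result. Sharpness is shown by $\max(u,0)^d$, as
in Theorem \ref{plane}.
\end{proof}

\begin{remark}
The exact degree in Lemma \ref{local} is essential here. If a representation of
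$F_j$ on the plane $w=1$ used polynomials of degree greater than $j$, its
homogeneous extension would involve rational functions with poles along $w=0$.
This is why Theorem \ref{cones} does not follow from the existence theorem of
\cite{ma1} by homogenization.
\end{remark}

\section{The number of polynomials}
\label{count}

Since Theorem \ref{plane} holds over all real closed fields, including the
non-archimedean ones, it also bounds the length of the representation.

\begin{thm}\label{number}
For all $d,r\ge1$ there is an integer $n=n(d,r)$ with the following property.
If $R$ is real closed and $f\colon R^2\to R$ is piecewise in $R[u,v]_{\le d}$
with at most $r$ pieces, then
\[
f=\max_{1\le i\le n}\ \min_{1\le j\le n}h_{ij},\qquad h_{ij}\in R[u,v]_{\le d^*}.
\]
\end{thm}

\begin{proof}
On a connected set on which all differences $g_i-g_j$ of pieces have constant
sign, $f$ agrees with a single piece. Cylindrical decomposition
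\cite[Section 2.3]{bcr} partitions $R^2$ into such sets. Their number, and the
number and degrees of the polynomials which define them, are bounded in terms
of $d$ and $r$. Hence there is one formula in the language of ordered fields,
depending only on $d$ and $r$, which defines the graph of every such $f$ for a
suitable tuple $a$ of parameters.

That this formula defines a continuous function with at most $r$ pieces of
degree at most $d$ is a first-order condition $\Phi(a)$. That the function has
a representation as above with a given $n$ is a first-order condition
$\Psi_n(a)$, and $\Psi_n$ implies $\Psi_{n+1}$. Suppose that no $n$ has the
required property. By the compactness theorem, there is then a real closed
field with a tuple $a$ which satisfies $\Phi$ and none of the $\Psi_n$. This
contradicts Theorem \ref{plane}.
\end{proof}

Two questions are left open. We have no explicit estimate for $n(d,r)$. Also,
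we do not know whether Theorem \ref{plane} holds for ordered fields $K$ which
are not dense in their real closure, although representations over $K$ exist
by \cite{de}.

\end{document}
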